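# An exponential bound for Lie algebras generated by sandwiches or by extremal elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Steinbach, Ushirobira and Wales proved that a Lie algebra generated by finitely many extremal elements is finite dimensional. We show that, with $r$ generators, such an algebra is spanned by the commutators of length at most $2r^5 3^r$. The main step is a new, self-contained proof of the Zelmanov–Kostrikin sandwich theorem. It shows that a Lie algebra over any commutative ring generated by $r$ sandwiches is nilpotent of class at most $2r^5 3^r$. The earlier bounds were of tower type.

## 1. Introduction

Throughout, $\Phi$ is a nonzero commutative ring with $1$. Commutators are left-normed: $[a,b,c]=[[a,b],c]$. An element $x$ of a Lie $\Phi$-algebra $L$ is a *sandwich* if
$$[y,x,x]=0\quad\text{and}\quad [y,x,z,x]=0\qquad\text{for all }y,z\in L .$$
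Over a field $k$ of characteristic not $2$, an element $x$ is *extremal* if $[L,x,x]\subseteq kx$.

### Previous results

Zelmanov and Kostrikin [ZK] proved that a Lie algebra generated by finitely many sandwiches is nilpotent. Cohen, Steinbach, Ushirobira and Wales [CSUW, Theorem 4.1] deduced that a Lie algebra generated by $r$ extremal elements is finite dimensional. Its dimension is at most that of the universal Lie algebra $\mathcal L_r$ on $r$ sandwich generators.

They gave no bound for general $r$, but computed $\dim\mathcal L_r=1,3,8,28,537$ for $r=1,\dots,5$. Roozemond [R] studied the case of at most five generators in detail, and found that the last value is $538$ in characteristic $3$. Draisma and in 't panhuis [DP] determined the sandwich algebra when the generators commute according to a simply laced Dynkin diagram of finite or affine type.

For arbitrary $r$, the best bounds I know of come from Chanyshev's proof of the sandwich theorem by regular words [Ch], in the quantitative form used by Vaughan-Lee and Zelmanov [VZ]; see also [V]. Without an additional identity such as an Engel condition, that method bounds the nilpotency class by a tower of exponentials whose height grows with $r$. I know of no earlier bound by a tower of fixed height.

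### New results

Put
$$B(r)=2r^5\,3^r .$$

**Theorem A.** *Let $L$ be a Lie algebra over a field of characteristic not $2$, generated by $r$ extremal elements. Then $L$ is spanned by the left-normed commutators of length at most $B(r)$ in these generators, and*
$$\dim L\le r^{B(r)} .$$

Theorem 5.1 below is more general. It holds over any commutative ring, and it also covers extremal elements in characteristic $2$ and generation by finite-dimensional inner ideals.

**Theorem B.** *A Lie $\Phi$-algebra generated by $r$ sandwiches is nilpotent of class at most $B(r)$.*

Both theorems follow from an associative statement, which applies in particular to the algebras $\mathcal R_r$ of [CSUW, Remark 4.4].

**Theorem C.** *Let $x_1,\dots,x_r$ be elements of a unital associative $\Phi$-algebra, and let $\mathfrak g$ be the Lie subalgebra they generate. Suppose that*
$$x_i^2=0\quad\text{and}\quad x_iux_i=0\qquad(1\le i\le r,\ u\in\mathfrak g).$$
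*Then every product of $B(r)$ factors from $\{x_1,\dots,x_r\}$ is zero.*

The proof uses neither [ZK] nor regular words. We rebuild a long nonzero word one letter at a time. Whenever a set of letters becomes unavailable just after one of them has been used, we obtain a linear inequality between letter counts that holds in the entire remainder of the word (Section 3). A suitable strategy for choosing letters produces a cycle of such inequalities, one of which is strict each time it recurs. This bounds the length of the word (Section 4).

Section 6 gives a quadratic lower bound for the class. The true growth rate remains open.

## 2. Products of Lie elements

Let $X$ be an alphabet of $r$ letters. For a word $w$, write $|w|$ for its length, $|w|_x$ for the number of occurrences of the letter $x$, and $|w|_S=\sum_{x\in S}|w|_x$ for $S\subseteq X$. An *$S$-word* is a word all of whose letters lie in $S$.

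It suffices to prove Theorem C in the universal case. So let $A$ be the quotient of the free unital associative algebra $\Phi\langle X\rangle$ by the ideal generated by all $x^2$ and $xux$, where $x\in X$ and $u$ is a Lie monomial in $X$. The algebra $A$ is graded by word length. Let $\mathfrak g\subseteq A$ be the Lie subalgebra generated by $X$. The relations give
$$x[u,x]=0=[u,x]x\qquad(x\in X,\ u\in\mathfrak g).\tag{1}$$

Let $U_k$ be the span of all products of at most $k$ elements of $\mathfrak g$. Thus $U_0=\Phi\cdot1$, and we put $U_k=0$ for $k<0$. Since $uu'-u'u\in\mathfrak g$ for $u,u'\in\mathfrak g$, we have
$$u_1\cdots u_k\equiv u_{\pi(1)}\cdots u_{\pi(k)}\pmod{U_{k-1}}\tag{2}$$
for all $u_1,\dots,u_k\in\mathfrak g$ and every permutation $\pi$.

The next lemma is an analogue of a classical fact about Engel Lie algebras; see [K].

**Lemma 2.1.** $A=U_{2r}$.

*Proof.* For $x\in X$ put $I_x=\Phi x+[\mathfrak g,x]$. Since $\mathfrak g$ is spanned by left-normed commutators in $X$, we have $\mathfrak g=\sum_{x\in X}I_x$.

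By (1) and $x^2=0$, we have $xI_x=I_xx=0$. For $u,u'\in\mathfrak g$,
$$[u,x][u',x]=ux[u',x]-xuu'x+xuxu'=-xuu'x .$$
Hence $I_xI_x\subseteq Ax$, and therefore $I_xI_xI_x\subseteq AxI_x=0$.

A product of $2r+1$ elements of $\mathfrak g$ is a sum of products in which each factor lies in one of the $r$ submodules $I_x$. In each such product, three factors lie in the same $I_x$. By (2) we may make these three adjacent modulo $U_{2r}$, and the product then vanishes. Thus $U_{2r+1}=U_{2r}$. So $U_{2r}$ contains $1$ and is closed under right multiplication by $X$, whence $U_{2r}=A$. ∎

## 3. The counting inequalities

In this section and the next, fix an integer $N\ge1$ such that some word of length $N$ is nonzero in $A$. We must show that $N<B(r)$. Put
$$q=2r-1 .$$

Call a word *viable* if it is a prefix of a word of length $N$ that is nonzero in $A$. Prefixes include the empty word and the whole word. A letter $x$ is *available* after a viable word $v$ if $vx$ is viable. Two facts are immediate:

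* After a viable word of length less than $N$, some letter is available.
* The last letter of $v$ is never available after $v$, since $x^2=0$.

Let $J$ be the span in $A$ of all non-viable words. It is a graded right ideal, so $M=A/J$ is a graded right $A$-module. Write $\bar v$ for the image of a word $v$ in $M$. Then
$$\bar v\ne0\iff v\text{ is viable}.\tag{3}$$
Indeed, non-viable words lie in $J$ by definition. Suppose that $v$ is viable, and choose $w$ such that $vw$ has length $N$ and is nonzero. If $v\in J$, then $v$ is a linear combination of non-viable words $v'$ of length $|v|$. Each of these satisfies $v'w=0$, so $vw=0$, a contradiction.

**Definition.** Let $S$ be a nonempty subset of $X$. An *$S$-stop* is a nonempty viable word whose last letter lies in $S$ and after which no letter of $S$ is available.

**Lemma 3.1.** *Let $v$ be an $S$-stop with last letter $c$.*

*(a) If $vw$ is viable and $w$ is nonempty, then $|w|_c\le |w|_{X\setminus S}-1$.*

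*(b) If $vw'w$ is viable, where $w'$ and $w$ are arbitrary words, then $|w|_c\le |w|_{X\setminus S}+q$.*

*Proof.* Put $V_k=\bar v\,U_k\subseteq M$ for $k\in\mathbb Z$. We claim that, for all $k$,
$$V_kx\subseteq V_{k+1}\ \ (x\in X),\qquad V_kx\subseteq V_k\ \ (x\in S),\qquad V_kc\subseteq V_{k-1}.\tag{4}$$

The first inclusion is clear, and all three are trivial for $k<0$. Let $x\in S$. Then $\bar vx=0$ by (3). So for $k\ge 0$ and $u_1,\dots,u_k\in\mathfrak g$,
$$\bar v\,u_1\cdots u_k\,x=\sum_{j=1}^k\bar v\,u_1\cdots u_{j-1}[u_j,x]\,u_{j+1}\cdots u_k .$$
This proves the second inclusion. Now take $x=c$. By (2), the $j$-th summand is congruent modulo $V_{k-1}$ to
$$\bar v\,[u_j,c]\,u_1\cdots u_{j-1}u_{j+1}\cdots u_k .$$
This is zero by (1), because $v$ ends in $c$. So (4) holds.

Put $\delta(w)=|w|_{X\setminus S}-|w|_c$. Applying (4) letter by letter gives
$$V_kw\subseteq V_{k+\delta(w)}$$
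for every word $w$. The submodule $V_0=\Phi\bar v$ lies in degree $|v|$. By (3), the image of a viable word longer than $v$ therefore lies in no $V_k$ with $k\le0$.

In (a) we have $\bar vw\in V_{\delta(w)}$, so $\delta(w)\ge1$.

In (b) we may assume that $w$ is nonempty. Lemma 2.1 gives $\bar vw'\in V_{2r}$, so $\bar vw'w\in V_{2r+\delta(w)}$. Hence $2r+\delta(w)\ge1$, that is, $\delta(w)\ge -q$. ∎

Say that a nonempty set $S\subseteq X$ is *closed at* a viable word $v$ if some prefix of $v$ is an $S$-stop. A set that is closed at $v$ is closed at every viable extension of $v$. Letters of a closed set may become available again later.

**Lemma 3.2.** *Suppose that every nonempty subset of $S\subseteq X$ is closed at $v$. If $w$ is an $S$-word and $vw$ is viable, then*
$$|w|\le q\,(2^{|S|}-1).$$

*Proof.* Put $S_1=S$. For $j=1,\dots,|S|$, choose a prefix of $v$ that is an $S_j$-stop, let $c_j\in S_j$ be its last letter, and put $S_{j+1}=S_j\setminus\{c_j\}$. Then $c_1,\dots,c_{|S|}$ enumerate $S$.

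The letters of $w$ outside $S_j$ belong to $\{c_1,\dots,c_{j-1}\}$. So Lemma 3.1(b) gives
$$|w|_{c_j}\le |w|_{c_1}+\dots+|w|_{c_{j-1}}+q .$$
The partial sums $\sigma_j=|w|_{c_1}+\dots+|w|_{c_j}$ thus satisfy $\sigma_0=0$ and $\sigma_j\le2\sigma_{j-1}+q$. Hence $|w|=\sigma_{|S|}\le q(2^{|S|}-1)$. ∎

## 4. Proof of Theorem C

The next lemma shows that a set can be closed quickly once its proper subsets are closed. Put
$$K=2r^4-2r^3+1 .$$

**Lemma 4.1.** *Let $v$ be viable, and let $T\subseteq X$ have $s\ge1$ elements. Suppose that every nonempty proper subset of $T$ is closed at $v$, and that some letter of $T$ is available after $v$. Then there is a nonempty $T$-word $w$ such that $vw$ is a $T$-stop and*
$$|w|\le K\,r\,2^s .$$

*Proof.* We extend $v$ in rounds, appending only available letters of $T$. We also maintain a directed graph $\Gamma$ on the vertex set $T$, initially without arcs. Arcs are never removed.

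At the start of each round some letter of $T$ is available. The round proceeds as follows.

1. Choose $a\in T$ such that every vertex reachable from $a$ in $\Gamma$ has a directed path back to $a$. Any vertex of a terminal strongly connected component will do.
2. If no letter of $T\setminus\{a\}$ is available, append $a$, which is then available.
3. As long as some letter of $T\setminus\{a\}$ is available, append such a letter.

Each round appends at least one letter. By Lemma 3.2, applied to $T\setminus\{a\}$, it appends at most
$$1+q(2^{s-1}-1)\le q\,2^{s-1}\le r\,2^s$$
letters.

Let $z$ be the word at the end of the round. If $a$ is not available after $z$, then $z$ is a $T$-stop and the construction ends.

Otherwise $a$ is available after $z$, so the last letter $c$ of $z$ differs from $a$. Thus $z$ is a $(T\setminus\{a\})$-stop with last letter $c$. In this case we say that the round has *type* $(a,c)$. We add the arc $a\to c$ to $\Gamma$ if it is not already present, and begin a new round.

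Every arc records an inequality. Indeed, Lemma 3.1(b) gives the following.

$(\ast)$ *Once an arc $b\to b'$ is present in $\Gamma$, every block $y$ of consecutive letters appended afterwards satisfies $|y|_{b'}\le |y|_b+q$.*

It remains to show that there are at most $K$ rounds. Fix a pair $(a,c)$. Suppose that $m\ge2$ rounds have this type, and that they end at the words $z_1,\dots,z_m$, in this order. Write $z_{j+1}=z_jy_j$, and put $y=y_2\cdots y_{m-1}$, so that $z_m=z_2y$.

Each $z_j$ is a $(T\setminus\{a\})$-stop with last letter $c$, and each $y_j$ is a nonempty $T$-word. Lemma 3.1(a) gives $|y_j|_a-|y_j|_c\ge1$. Summing over $j=2,\dots,m-1$, we obtain
$$|y|_a-|y|_c\ge m-2 .\tag{5}$$

At the start of the round ending at $z_2$, the arc $a\to c$ was already present. By the choice of $a$ in that round, $\Gamma$ then contained a directed path from $c$ to $a$ with at most $s-1$ arcs. The block $y$ is appended later, so we may add the inequalities $(\ast)$ along this path. This gives
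$$|y|_a\le |y|_c+(s-1)q .\tag{6}$$

By (5) and (6),
$$m\le (s-1)q+2\le (r-1)(2r-1)+2\le 2r^2 .$$
There are at most $r(r-1)$ types, and every round except the last has a type. So the number of rounds is at most $2r^2\cdot r(r-1)+1=K$. ∎

**Proof of Theorem C.** The case $r=1$ is trivial, so let $r\ge2$. Starting from the empty word, we build a viable word of length $N$ in stages. Each stage is labelled by a nonempty subset of $X$.

Suppose that the current word $v$ has length less than $N$. Some letter is available after each prefix of $v$, so $X$ is not closed at $v$. Let $\mathcal M$ be the family of inclusion-minimal members among the nonempty sets that are not closed at $v$. This family is nonempty. Let $Y$ be the union of its members. Every nonempty subset of $X\setminus Y$ is closed at $v$, since otherwise it would contain a member of $\mathcal M$.

Keep $\mathcal M$ and $Y$ fixed during the stage. First append available letters for as long as the length is less than $N$ and no letter of $Y$ is available. All these letters lie in $X\setminus Y$. By Lemma 3.2, their number is at most
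$$q\,(2^{r-|Y|}-1)\le 2r\cdot2^{\,r-|T|}\qquad\text{for every }T\in\mathcal M .$$
There are now two cases.

* *The length has reached $N$.* Label the stage by any $T\in\mathcal M$. This is the final stage.
* *A letter of $Y$ is available.* Choose $T\in\mathcal M$ containing that letter, and label the stage by $T$. By minimality, all nonempty proper subsets of $T$ are closed. Use Lemma 4.1 to extend the current word to a $T$-stop.

In either case, a stage labelled $T$ appends at least one letter and at most
$$2r\cdot2^{\,r-|T|}+Kr\cdot 2^{|T|}$$
letters. In particular, the process reaches length $N$.

The label of a stage is not closed at the start of that stage. Except possibly for the final stage, it is closed at the end of the stage and remains closed afterwards. Hence all labels are distinct. Since
$$\sum_{T\subseteq X}2^{|T|}=\sum_{T\subseteq X}2^{\,r-|T|}=3^r$$
and the empty set is not a label, we get
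$$N<(2r+Kr)\,3^r=(2r^5-2r^4+3r)\,3^r\le 2r^53^r=B(r).$$
Thus every word of length $B(r)$ is zero in $A$. ∎

## 5. Lie algebras

**Proof of Theorem B.** Let $L$ be generated by sandwiches $x_1,\dots,x_r$. For $y\in L$, let $\rho(y)$ be the operator $z\mapsto[z,y]$, written on the right. By the Jacobi identity, $\rho$ is a homomorphism of Lie algebras. The sandwich identities say that
$$\rho(x_i)^2=0\quad\text{and}\quad\rho(x_i)\rho(z)\rho(x_i)=0\qquad(z\in L).$$
So Theorem C applies to $\rho(x_1),\dots,\rho(x_r)$. Every left-normed commutator of length greater than $B(r)$ in the generators therefore vanishes. These commutators span the $(B(r)+1)$-st term of the lower central series. ∎

The passage from sandwiches to extremal elements is the degeneration argument of [CSUW, Lemma 4.3]; see also [DP]. We apply it under a weaker hypothesis.

**Theorem 5.1.** *Let $L$ be a Lie $\Phi$-algebra generated by $x_1,\dots,x_r$, and put $E=\Phi x_1+\dots+\Phi x_r$. Suppose that, for all $i$ and all $y,z\in L$,*

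*(i) $[y,x_i,x_i]\in E$;*

*(ii) $[y,x_i,z,x_i]\in E+[y,E]+[z,E]$.*

*Then $L$ is spanned over $\Phi$ by at most $r^{B(r)}$ left-normed commutators in the generators, each of length at most $B(r)$. If $2$ is invertible in $\Phi$, then (ii) follows from (i).*

*Proof.* Let $F_n$ be the span of the left-normed commutators of length at most $n$ in the generators, with $F_0=0$. Then $F_1=E$, $L=\bigcup_nF_n$ and $[F_m,F_n]\subseteq F_{m+n}$. The graded Lie algebra
$$\operatorname{gr}L=\bigoplus_{n\ge1}F_n/F_{n-1}$$
is generated by the images of the $x_i$ in degree $1$.

Let $y\in F_m$ and $z\in F_n$ with $m,n\ge1$. By (i) and (ii),
$$[y,x_i,x_i]\in F_{m+1},\qquad [y,x_i,z,x_i]\in F_{m+n+1}.$$
The corresponding commutators in $\operatorname{gr}L$ have degrees $m+2$ and $m+n+2$, so they vanish. Thus the generators of $\operatorname{gr}L$ are sandwiches. By Theorem B, $F_n=F_{n-1}$ for all $n>B(r)$, and hence $L=F_{B(r)}$.

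By (i), a left-normed commutator with two equal adjacent letters is a linear combination of shorter ones, and so may be omitted. The number of remaining commutators of length at most $B(r)$ is
$$\sum_{n=1}^{B(r)}r(r-1)^{n-1}\le r\,\bigl((r-1)+1\bigr)^{B(r)-1}=r^{B(r)} .$$

For the last assertion, let $D=\rho(x_i)$. Since $D$ is a derivation,
$$[y,z]D^2=[yD^2,z]+2[yD,zD]+[y,zD^2],\qquad [yD,z]D=[yD^2,z]+[yD,zD].$$
Therefore
$$2[y,x_i,z,x_i]=[y,z]D^2+[yD^2,z]-[y,zD^2].$$
By (i), the right-hand side lies in $E+[y,E]+[z,E]$. ∎

**Proof of Theorem A.** Extremal generators satisfy (i), and $2$ is invertible. Apply Theorem 5.1. ∎

In characteristic $2$, the definition of an extremal element $x$ includes the Premet identities [CI]. They express $[y,x,z,x]$ as a linear combination of $x$, $[x,y]$ and $[x,z]$, so (ii) holds. With that definition, Theorem A is valid over every field.

Recall that an *inner ideal* is a subspace $I$ with $[L,I,I]\subseteq I$. Nonzero extremal elements span the one-dimensional inner ideals.

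**Corollary 5.2.** *Let $L$ be a Lie algebra over a field of characteristic not $2$, generated by a family of inner ideals whose sum has finite dimension $r\ge1$. Then $\dim L\le r^{B(r)}$.*

*Proof.* Choose a basis $x_1,\dots,x_r$ of the sum from the union of the inner ideals. It satisfies condition (i) of Theorem 5.1. ∎

## 6. A lower bound

For comparison, we record what the standard exterior power representations give.

**Proposition 6.1.** *For every $r\ge2$ there is a Lie $\Phi$-algebra generated by $r$ sandwiches whose class is at least $\lfloor r^2/4\rfloor+1$.*

*Proof.* Let $\mathfrak n$ be the Lie algebra of strictly upper triangular $r\times r$ matrices. It acts on the right of $\Phi^r$, with $e_iE_{ij}=e_j$, and hence on $W=\bigwedge^k\Phi^r$, where $k=\lfloor r/2\rfloor$. Form the semidirect product $\mathfrak n\ltimes W$, with $W$ an abelian ideal and $[m,u]=mu$ for $m\in W$, $u\in\mathfrak n$. Put
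$$x_i=E_{i,i+1}\quad(1\le i<r),\qquad x_r=e_1\wedge\dots\wedge e_k .$$

The element $x_r$ is a sandwich because it lies in an abelian ideal. Let $x=x_i$ with $i<r$. As matrices, $x^2=0$ and $x\,\mathfrak n\,x=0$, and $\mathfrak n$ is closed under matrix multiplication. So both sandwich identities hold for $y,z\in\mathfrak n$.

On $W$, the element $x$ kills a basis wedge unless that wedge contains $e_i$ and not $e_{i+1}$. In that case it replaces $e_i$ by $e_{i+1}$. A matrix unit of $\mathfrak n$ replaces a single index by a larger one, so it cannot replace $i+1$ by $i$. Hence
$$[m,x,x]=0\quad\text{and}\quad[m,x,u,x]=0\qquad(m\in W,\ u\in\mathfrak n).$$
It follows that $[u,x,m,x]=-[m,u,x,x]+[m,x,u,x]=0$. The case $y,z\in W$ is trivial. So $x$ is a sandwich.

Finally, $e_1\wedge\dots\wedge e_k$ is carried to $e_{r-k+1}\wedge\dots\wedge e_r$ by $k(r-k)$ steps, each raising one index by $1$. This gives a nonzero commutator of length $k(r-k)+1=\lfloor r^2/4\rfloor+1$ in $x_1,\dots,x_r$. ∎

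Thus the class $c(r)$ of the universal Lie algebra on $r\ge2$ sandwich generators satisfies
$$\lfloor r^2/4\rfloor+1\ \le\ c(r)\ \le\ 2r^5\,3^r .$$
I do not know whether $c(r)$ is bounded by a polynomial in $r$.
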